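\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ent}{\mathrm{Ent}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{method}{Method}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Testing many outcomes at the price of one]{Keeping all the gold: Testing many outcomes at the price of one in matched observational studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An observational study with many outcomes must guard against both hidden bias and multiple testing. Current methods pay for the second with a Bonferroni or Scheff\'e correction, or with a planning sample spent on choosing hypotheses. We show that in Rosenbaum's sensitivity model with $\Gamma>1$ this payment is largely unnecessary. When no two outcomes have nearly the same worst-case confounder, uncorrected full-sample tests control the family-wise error rate up to an exponentially small term, even with exponentially many outcomes. For $I$ matched pairs and regular outcome distributions, the uncorrected Normal critical value also covers all linear combinations of $o(I^{1/2})$ outcomes. Each result has a version that is valid in finite samples under any dependence among outcomes. For the sign test, adding $\lceil\log L/\log\Gamma\rceil$ to the critical value always suffices for $L$ outcomes, and we prove that no procedure has better limiting worst-case power.
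\end{abstract}

\maketitle

\section{Multiple Outcomes and the Design of Observational Studies}

An investigator who records many outcomes in an observational study faces two objections: a finding may reflect an unmeasured covariate, or it may reflect the number of outcomes examined. The usual response is to run a sensitivity analysis for each outcome and then correct for multiplicity, at a considerable cost in power. Bekerman et al.\ (2024), for example, study 93 outcomes of the 1998 Bangladesh floods in 215 matched pairs. To lighten the correction, they set aside a fifth of the pairs for deciding which outcomes to test on the rest. Their work addresses the question, posed as open by Small (2024), of how many and which hypotheses a planning sample should select. The goal of this paper is to find out how much power must really be lost by not knowing the right hypotheses in advance.

Two lines of work seek to reduce the loss. One splits the sample (Heller et al., 2009; Zhao et al., 2018; Bekerman et al., 2024, 2026), most recently with an optimized or sequentially chosen split (Yin and Small, 2026; Gui et al., 2026). The other starts from the remark of Rosenbaum and Silber (2009, Section 4.5) that the worst confounder for one outcome need not be the worst for another. Fogarty and Small (2016), the closest precursor of our work, require a single confounder for all outcomes, and in an example with two outcomes their closed test recovers the uncorrected conclusions. Their procedure nevertheless keeps a Bonferroni critical value. The methods of Rosenbaum (2016) and Cohen et al.\ (2020) for linear combinations use chi-squared and chi-bar-squared critical values, which also grow with the number of outcomes; see Frazier et al.\ (2026) for a review. Zhao et al.\ (2018) point out that a sensitivity analysis absorbs multiplicity when there is in fact no hidden bias. Valid error control, however, must also cover the case in which the bias is present.

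We show that a sensitivity analysis absorbs multiplicity in that case too. A single confounder can typically bring only one true hypothesis close to rejection, and it leaves all the others many standard errors away. Imbens and Manski (2004) used the analogous fact that a parameter cannot be near both ends of a wide identified interval. Theorem \ref{thm:main} turns this idea into error control for uncorrected tests of exponentially many outcomes in any full matching. Theorem \ref{thm:dep} treats strongly dependent outcomes and all their linear combinations. Theorems \ref{thm:sign} and \ref{thm:opt} determine the exact asymptotic price of $L$ outcomes for the sign test, with a lower bound over all procedures. The price is of order $I^{-1/2}\log L$ standard errors, against $(2\log L)^{1/2}$ for Bonferroni correction. Under the conditions below, therefore, the investigator may test every outcome, on the whole sample, with the limiting power she would have had if it were her only outcome.

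\section{Hidden Bias with Many Outcomes}

\subsection{Treatment assignments and test statistics}

There are $I$ matched sets. Set $i$ has $n_i\ge2$ subjects, of whom either exactly one is treated or exactly one is a control, and $J_i$ is the position of that subject. Let $\F$ contain the matched design, the observed and unobserved covariates, and the potential outcomes $r^l_{Tij},r^l_{Cij}$ for all outcomes $l=1,\ldots,L$. The sensitivity model of Rosenbaum (2002) states that, given $\F$, the $J_i$ are independent with
\begin{equation}\label{model}
\varrho_{ij}=\pr(J_i=j\mid\F),\qquad \varrho_{ij}\le\Gamma\varrho_{ik}\quad\text{for all }i,j,k.
\end{equation}
We fix $\Gamma>1$ and $0<\beta<\alpha<1/2$, and write
\[
\kappa=\frac{\Gamma}{1+\Gamma},\qquad\theta=\frac{\Gamma-1}{\Gamma+1},\qquad z_\alpha=\Phi^{-1}(1-\alpha).
\]
Probabilities are conditional on $\F$ unless pairs are said to be sampled. The hypothesis $H_l$ asserts $r^l_{Tij}=r^l_{Cij}$ for all $i,j$. A procedure controls the family-wise error rate (FWER) at level $\alpha$ if, for every $\F$ and every $\varrho$ satisfying \eqref{model}, it rejects some true hypothesis with probability at most $\alpha$.

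Outcome $l$ is tested with scores $q^l=(q^l_{ij})$ computed from its observed responses, so that $q^l$ is fixed when $H_l$ is true. Put
\[
T(q)=\sum_{i}q_{iJ_i},\qquad \mu(q)=\max_{\varrho}\sum_{i,j}\varrho_{ij}q_{ij},\qquad D_l=T(q^l)-\mu(q^l),
\]
where the maximum is over \eqref{model}. We scale the scores so that $\sum_i(\max_jq^l_{ij}-\min_jq^l_{ij})^2=4$; an outcome whose scores are constant within every set is ignored. Holding the scores fixed, let
\[
t_l(\alpha)=\min\{t\ge0:\max_\varrho\pr(D_l>t)\le\alpha\}.
\]
The uncorrected sensitivity analysis rejects $H_l$ when $D_l>t_l(\alpha)$. A two-sided test is treated as two hypotheses, with scores $q^l$ and $-q^l$.

For matched pairs, let $\varepsilon_i=1$ if the first subject is treated and $\varepsilon_i=-1$ otherwise, and let $Y^l_i$ be the treated-minus-control difference. Model \eqref{model} says that $m_i=\E\varepsilon_i$ lies in $[-\theta,\theta]$. After centering within pairs, $q_{i1}=-q_{i2}=a_i$ for a unit vector $a\in\mathbb{R}^I$, and the statistic becomes
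\[
D(a)=\langle a,\varepsilon\rangle-\theta\|a\|_1 .
\]
For Wilcoxon's test, $a_i\varepsilon_i$ is proportional to the signed rank of $Y_i^l$. If $\eta_1,\ldots,\eta_I$ are independent signs with mean $\theta$, then $\sum_i|a_i|(\eta_i-\theta)$ is Rosenbaum's bounding variable for $D(a)$. The critical value, now written $t_a(\alpha)$, is its upper $\alpha$ quantile, truncated at zero.

\subsection{Conflict between outcomes}

Define the \emph{conflict} between outcomes $k$ and $l$ as
\[
C_{kl}=\mu(q^k)+\mu(q^l)-\mu(q^k+q^l)\ge0 .
\]
It can be computed from the worst-case expectations of three ordinary sensitivity analyses. For pairs it is
\begin{equation}\label{conflict}
C(a,b)=2\theta\sum_{i:\,a_ib_i<0}\min(|a_i|,|b_i|),
\end{equation}
a weighted count of the pairs in which the two outcomes differ in sign. For a true hypothesis, define the \emph{slack} $\Delta_l=\mu(q^l)-\E T(q^l)\ge0$. The slacks depend on the unknown $\varrho$, but the conflicts constrain them.

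\begin{lemma}\label{lem}
If $H_k$ and $H_l$ are true, then $\Delta_k+\Delta_l\ge C_{kl}$, and $\pr(D_l>t)\le\exp\{-(t+\Delta_l)^2/2\}$ for $t\ge0$.
\end{lemma}
\begin{proof}
The first claim restates $\E T(q^k)+\E T(q^l)\le\mu(q^k+q^l)$. The second is Hoeffding's inequality.
\end{proof}

Set $i$ contributes to $C_{kl}$ unless one vector $\varrho_i$ is worst for both outcomes. If a positive fraction of the sets contribute, each by an amount comparable to a typical score, then $C_{kl}$ is of order $I^{1/2}$. The standard error of $D_l$ is at most one.

\section{Testing Every Outcome on the Full Sample}

\subsection{Outcomes in conflict}

Lemma \ref{lem} suggests correcting each outcome only for those with which it has little conflict. As in the moment inequality test of Romano et al.\ (2014), a small part $\beta$ of the level is reserved for hypotheses with large slack.

\begin{method}[Conflict]\label{m1}
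Put $x=\{2\log(L/\beta)\}^{1/2}$ and $t_l=t_l(\alpha-\beta)$. For each outcome $l$, compute
\[
N_l=1+|\{k\ne l:\ C_{kl}+t_k+t_l<2x\}|,
\]
and reject $H_l$ if $D_l>t_l\{(\alpha-\beta)/N_l\}$.
\end{method}

\begin{theorem}\label{thm:main}
In any full matching, with any dependence among the outcomes, the following hold.
\begin{enumerate}
\item[(i)] Suppose each $H_l$ is given its own level $\alpha$ test, which rejects only when $D_l>0$. If every two true hypotheses have conflict at least $C$, then the probability of any false rejection is at most
\[
\alpha+(L-1)\exp(-C^2/8).
\]
\item[(ii)] Method \ref{m1} controls the FWER at level $\alpha$.
\end{enumerate}
\end{theorem}

Since $N_l\le L$, Method \ref{m1} rejects everything that Bonferroni correction at level $\alpha-\beta$ rejects. Typically it does far better.

\begin{corollary}\label{cor}
Consider matched pairs and Wilcoxon's statistic, without ties or zero differences. Say that two outcomes are $\delta$-separated if their differences have opposite signs in at least $\delta I$ pairs.
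\begin{enumerate}
\item[(i)] If every two unaffected outcomes are $\delta$-separated, the uncorrected tests make a false rejection with probability at most $\alpha+L\exp(-\theta^2\delta^4I/32)$.
\item[(ii)] If outcome $l$ is $\delta$-separated from each of the others and $\log(L/\beta)\le\theta^2\delta^4I/32$, then $N_l=1$.
\end{enumerate}
\end{corollary}

Separation is a weak requirement. If pairs are sampled independently and $\pr(Y_i^kY_i^l<0)\ge2\delta$ for all $k\ne l$, the separation in (ii) fails with probability at most $L\exp(-2\delta^2I)$. Taking $\beta=1/I$, Method \ref{m1} then has the limiting power of the uncorrected test of $H_l$, for exponentially many outcomes and however many of them are affected. This is the best one could ask of a closed testing procedure built on the usual single-outcome tests, since such a procedure rejects $H_l$ only if the uncorrected test does.

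\textit{Remark.} Some condition is needed. Tests on disjoint groups of pairs have zero conflict and are independent, so $L$ uncorrected tests of size $\alpha$ can have FWER $1-(1-\alpha)^L$. In that case Method \ref{m1} applies a correction.

\subsection{Strongly dependent outcomes and linear combinations}

Two outcomes may also have little conflict because they are nearly identical. Then their statistics nearly coincide, and again little correction should be needed. The next method, for matched pairs, uses both facts.

Consider hypotheses $H_\lambda$ with unit score vectors $a(\lambda)$, each fixed when $H_\lambda$ is true, and let $\A$ be the set of observed score vectors. We allow two kinds of family:
\begin{enumerate}
\item[(a)] there are $L$ hypotheses, and we put $x=\{2\log(2L/\beta)\}^{1/2}$;
\item[(b)] $\A$ always spans at most $K$ dimensions, and we put $x=K^{1/2}+\{2\log(2/\beta)\}^{1/2}$.
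\end{enumerate}
Case (b) covers the hypotheses of no effect on each linear combination of $K$ outcomes, tested by the permutational $t$-test, for which $a_i(\lambda)\propto\varepsilon_i\lambda^TY_i$ with $Y_i=(Y^1_i,\ldots,Y^K_i)^T$. It also covers linear combinations of $K$ rank or $M$-statistics.

\begin{method}[Conflict and distance]\label{m2}
Compute
\[
w=\sup_{a,b\in\A}\Big\{x\|a-b\|_2-\tfrac14C(a,b)\Big\}+2\log(2/\beta)\sup_{a\in\A}\|a\|_\infty ,
\]
and reject $H_\lambda$ if $D\{a(\lambda)\}>\sup_{a\in\A}t_a(\alpha-\beta)+w$.
\end{method}

\begin{theorem}\label{thm:dep}
Method \ref{m2} controls the FWER at level $\alpha$.
\end{theorem}

If $C(a,b)\ge\gamma I^{1/2}\|a-b\|_2^2$ throughout $\A$, the first term of $w$ is at most $x^2/(\gamma I^{1/2})$. The usual penalty $x$ is thus replaced by one of order $x^2/I^{1/2}$, much as a margin condition yields fast rates in classification (Massart and N\'ed\'elec, 2006). Section \ref{sec:size} shows that this behavior is typical.

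\subsection{Correcting for multiplicity before bias}

For pairs there is also an exact method with no tuning parameter, which reverses the customary order of the two corrections. Let $B_\pi(t)=\pr\{\mathrm{Binomial}(I,\pi)\ge t\}$, and let $f$ be the piecewise linear function through the points $(B_{1/2}(t),B_\kappa(t))$, $t=0,\ldots,I+1$. Thus $f(u)$ is the power of the most powerful level $u$ test of success probability $1/2$ against $\kappa$ in $I$ trials. It is concave and strictly increasing, with $f(0)=0$.

\begin{method}[Multiplicity first]\label{m3}
Compute adjusted $p$-values $\tilde p_l$ that would strongly control the FWER if treatment were randomized within pairs. Reject $H_l$ if $f(\tilde p_l)\le\alpha$.
\end{method}

Let $S_l$ be the number of positive differences for outcome $l$. When there are no zero differences, the \emph{sign version} of Method \ref{m3} takes $\tilde p_l=\min\{1,LB_{1/2}(S_l)\}$. The uncorrected sign test rejects when $S_l\ge t_0$, where $t_0=\min\{t:B_\kappa(t)\le\alpha\}$.

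\begin{theorem}\label{thm:sign}
Method \ref{m3} controls the FWER at level $\alpha$. Its sign version rejects every hypothesis rejected by the Bonferroni-corrected sign test, and it rejects $H_l$ whenever
\[
S_l\ge t_0+\lceil\log L/\log\Gamma\rceil .
\]
\end{theorem}

The added number of pairs does not depend on $I$, and nothing is assumed about dependence among the outcomes. Bonferroni correction adds about $(z_{\alpha/L}-z_\alpha)\{I\kappa(1-\kappa)\}^{1/2}$ pairs. The proof of validity uses a reduction familiar from the composition theorem for differential privacy (Kairouz et al., 2015).

\section{Theoretical Properties}

\subsection{Size of the correction}\label{sec:size}

Call a random vector in $\mathbb{R}^d$, $d\ge2$, \emph{$M$-regular} if it is a linear image of a vector $W\in\mathbb{R}^d$ with three properties: $\E WW^T$ is the identity; $\E\exp\{(u^TW)^2/M^2\}\le2$ for every unit vector $u$; and the projection of $W$ onto any plane has density at least $1/M$ on the unit disc. A nonsingular Normal vector is $M$-regular with $M$ depending only on the Mahalanobis norm of its mean, however strong its correlations.

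\begin{proposition}\label{prop:w}
Suppose the pairs are independent and identically distributed, and use permutational $t$ scores with $\beta=1/I$. In case (a), suppose each $(Y_i^k,Y_i^l)$ is $M$-regular and put $\nu=\log L$. In case (b), suppose $Y_i$ is $M$-regular and put $\nu=K$. If $M$ is fixed and $\nu=o(I^{1/2})$, then
\[
w=O_p\Big(\frac{\nu+\log^2I}{I^{1/2}}\Big),\qquad \sup_{a\in\A}t_a(\alpha-\beta)=z_\alpha(1-\theta^2)^{1/2}+o_p(1).
\]
Moreover, under \eqref{model}, the rule that rejects every $H_\lambda$ with $D\{a(\lambda)\}>z_\alpha(1-\theta^2)^{1/2}$ makes a false rejection with probability at most $\alpha+o(1)$.
\end{proposition}

The last rule is the ordinary large-sample sensitivity analysis for one prespecified outcome. An investigator may therefore search the full sample for the least sensitive combination of $o(I^{1/2})$ outcomes and refer its deviate to $z_\alpha$. Asymptotically she needs neither the larger critical values of Rosenbaum (2016) and Cohen et al.\ (2020) nor the planning sample of Bekerman et al.\ (2026).

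\subsection{Optimal power}

We now ask whether any procedure could pay less than $\log L/\log\Gamma$. As is usual, power is evaluated when there is a treatment effect and no hidden bias. Let $\mathcal S_l(\kappa')$ be the class of studies with independent and identically distributed pairs, no hidden bias, no zero differences, and $\pr(Y_i^l>0)=\kappa'$. The other outcomes are unrestricted. The \emph{worst-case power} of a procedure is the infimum, over $l$ and over studies in $\mathcal S_l(\kappa')$, of the probability that it rejects $H_l$. Let $\Pi$ be the supremum of the worst-case power over all procedures, possibly randomized, that control the FWER at level $\alpha$ under \eqref{model}. Write $\sigma^2=\kappa(1-\kappa)$ and $\Ent(p)=-p\log p-(1-p)\log(1-p)$.

\begin{theorem}\label{thm:opt}
Let $I\to\infty$.
\begin{enumerate}
\item[(i)] Suppose $I^{-1/2}\log L\to\omega\in[0,\infty)$ and $\kappa'=\kappa+h\sigma I^{-1/2}$, where $h\ge\omega/(\sigma\log\Gamma)$. Then
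\[
\Pi\to\Phi\Big(h-z_\alpha-\frac{\omega}{\sigma\log\Gamma}\Big),
\]
and the sign version of Method \ref{m3} attains this limit.
\item[(ii)] Suppose $I^{-1}\log L\to c$ and $\kappa'\in(\kappa,1)$ is fixed. If $c<\Ent(\kappa)-\Ent(\kappa')$, the sign version of Method \ref{m3} has worst-case power tending to one. If $c>\Ent(\kappa)-\Ent(\kappa')$, then $\limsup\Pi\le\alpha$.
\item[(iii)] In the setting of (i), let $L\to\infty$. Suppose a procedure uses a planning sample, of fixed or sequentially chosen size, to pick levels with $\sum_l\alpha_l\le\alpha$, and then tests each $H_l$ on the remaining pairs at level $\alpha_l$ under \eqref{model}. Its worst-case power tends to zero.
\end{enumerate}
\end{theorem}

By (i), multiplicity costs no limiting power when $\log L=o(I^{1/2})$, and it has an unavoidable cost once $\log L$ is of order $I^{1/2}$. Part (ii) gives the best design sensitivity attainable over these classes with $e^{cI}$ outcomes. Its threshold is Shannon's rate--distortion function for a Bernoulli source, and the lower bounds use the soft covering argument of information theory (Wyner, 1975; Cuff, 2013). Part (iii) includes full-sample Bonferroni correction and the Na\"ive and Sens-Val methods of Bekerman et al.\ (2024). It concerns a worst case in which many outcomes have similar effects; the next section considers a sparse case.

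\section{Numerical Illustrations}

The figures here are evaluations of formulas and involve no simulation. Suppose there are $L=93$ outcomes, of which five are affected, and let $\alpha=0.05$. Take a local alternative at which the uncorrected test of an affected outcome has limiting power $0.80$, so that its deviate has mean $h=2.49$. Under the conditions of Corollary \ref{cor}(ii), Proposition \ref{prop:w} or Theorem \ref{thm:sign}, the corresponding method also has limiting power $0.80$. Bonferroni correction has power $\Phi(h-z_{\alpha/93})=0.22$. Now consider an oracle that knows the five affected outcomes and tests each at level $\alpha/5$ on an $80\%$ analysis sample, as a perfect screen would. Its power is $\Phi(0.8^{1/2}h-z_{\alpha/5})=0.46$. To reach $0.80$, Bonferroni correction needs $2.7$ times as many pairs and the oracle needs $2.0$ times as many.

Table \ref{tab} uses the dimensions of the Bangladesh study, where 93 two-sided tests give $L=186$ and $\alpha=0.10$. Method \ref{m3} already gains at $I=215$, and its advantage grows with both $I$ and $\Gamma$.

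\begin{table}[h]
\centering
\caption{Additional positive pairs that the sign test needs in order to allow for $L=186$ hypotheses at $\alpha=0.10$. The Bonferroni rows use the Normal approximation. The last row is the upper bound in Theorem \ref{thm:sign}.}\label{tab}
\begin{tabular}{lccccc}
\toprule
$\Gamma$ & 1.5 & 2 & 3 & 4 & 6\\
\midrule
Bonferroni, $I=215$ & 14 & 14 & 13 & 12 & 10\\
Bonferroni, $I=5000$ & 69 & 66 & 61 & 56 & 49\\
Method \ref{m3}, any $I$ & 13 & 8 & 5 & 4 & 3\\
\bottomrule
\end{tabular}
\end{table}

The constants in Methods \ref{m1} and \ref{m2} are less favorable. For independent symmetric continuous differences, Wilcoxon scores have conflict close to $\theta(I/3)^{1/2}$. With $L=93$, $\Gamma=2$, $\alpha=0.05$ and $\beta=0.005$, Method \ref{m1} therefore needs roughly a thousand pairs before it certifies that $N_l=1$.

\section{Discussion}

In a sensitivity analysis, the allowance made for hidden bias pays for most of the multiplicity as well. In large studies that meet our conditions, the answer to the question of how many hypotheses to select is all of them. Appendix \ref{app:ate} shows that the same phenomenon holds for average effects when treatment effects are heterogeneous.

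The results have limits. They require $\Gamma>1$, and they give little when $\theta I^{1/2}$ is small. They also use the fact that $\Gamma$ in \eqref{model} bounds the bias given all the potential outcomes together, as it does in Fogarty and Small (2016) and Bekerman et al.\ (2024). Different outcomes may have different confounders, but $\Gamma$ must bound their combined influence on treatment. If only a separate bound for each outcome is assumed, our results do not apply at that value of $\Gamma$; Frazier et al.\ (2026) study models with outcome-specific parameters. Finally, the family of hypotheses, however large, must be fixed before the data are seen. A planning sample remains valuable for forming hypotheses that nobody could have listed, and our methods can then be used on the analysis sample.

Two problems remain open. One is to sharpen the constants in Methods \ref{m1} and \ref{m2} for small studies. The other is to find the analogue of Theorem \ref{thm:opt} for alternatives in which the magnitudes of the differences are informative.

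\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Anthony, M. and Shawe-Taylor, J. (1993). A result of Vapnik with applications. \emph{Discrete Appl. Math.} 47, 207--217.
\item Bekerman, W., Dalal, A., del Ninno, C. and Small, D. S. (2024). Planning for gold: Hypothesis screening with split samples for valid powerful testing in matched observational studies. arXiv:2406.00866.
\item Bekerman, W., Mehta, A., Hasson, R. E., Robinson, L. E., Small, D. S. and Fogarty, C. B. (2026). Powerful multivariate sensitivity analysis via sample splitting in an observational study of the effects of poverty on cardiovascular disease risk factors. arXiv:2606.04416.
\item Cohen, P. L., Olson, M. A. and Fogarty, C. B. (2020). Multivariate one-sided testing in matched observational studies as an adversarial game. \emph{Biometrika} 107, 809--825.
\item Cuff, P. (2013). Distributed channel synthesis. \emph{IEEE Trans. Inform. Theory} 59, 7071--7096.
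\item Fogarty, C. B. (2020). Studentized sensitivity analysis for the sample average treatment effect in paired observational studies. \emph{J. Amer. Statist. Assoc.} 115, 1518--1530.
\item Fogarty, C. B. and Small, D. S. (2016). Sensitivity analysis for multiple comparisons in matched observational studies through quadratically constrained linear programming. \emph{J. Amer. Statist. Assoc.} 111, 1820--1830.
\item Frazier, A., Heng, S. and Zhou, W. (2026). Confounding heterogeneity in multivariate sensitivity analysis for observational studies. arXiv:2611.23568.
\item Gui, Y., Engelman, M., Herd, P., Sicinski, K., Small, D. S. and Ren, Z. (2026). Adaptive sample splitting for large-scale testing of composite hypotheses. arXiv:2612.44988.
\item Heller, R., Rosenbaum, P. R. and Small, D. S. (2009). Split samples and design sensitivity in observational studies. \emph{J. Amer. Statist. Assoc.} 104, 1090--1101.
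\item Hsu, D., Kakade, S. M. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.} 17, no. 52.
\item Imbens, G. W. and Manski, C. F. (2004). Confidence intervals for partially identified parameters. \emph{Econometrica} 72, 1845--1857.
\item Kairouz, P., Oh, S. and Viswanath, P. (2015). The composition theorem for differential privacy. \emph{Proc. 32nd Int. Conf. Machine Learning}.
\item Massart, P. and N\'ed\'elec, \'E. (2006). Risk bounds for statistical learning. \emph{Ann. Statist.} 34, 2326--2366.
\item Romano, J. P., Shaikh, A. M. and Wolf, M. (2014). A practical two-step method for testing moment inequalities. \emph{Econometrica} 82, 1979--2002.
\item Rosenbaum, P. R. (2002). \emph{Observational Studies}, 2nd ed. Springer.
\item Rosenbaum, P. R. (2016). Using Scheff\'e projections for multiple outcomes in an observational study of smoking and periodontal disease. \emph{Ann. Appl. Stat.} 10, 1447--1471.
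\item Rosenbaum, P. R. and Silber, J. H. (2009). Sensitivity analysis for equivalence and difference in an observational study of neonatal intensive care units. \emph{J. Amer. Statist. Assoc.} 104, 501--511.
\item Small, D. S. (2024). Protocols for observational studies: Methods and open problems. \emph{Statist. Sci.} 39.
\item Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, 210--268. Cambridge University Press.
\item Wyner, A. D. (1975). The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory} 21, 163--179.
\item Yin, Q. and Small, D. S. (2026). Optimal sample splitting for observational studies. arXiv:2601.22782.
\item Zhao, Q., Small, D. S. and Rosenbaum, P. R. (2018). Cross-screening in observational studies that test many hypotheses. \emph{J. Amer. Statist. Assoc.} 113, 1070--1084.
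\end{list}}

\appendix
\section{Technical Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\F$ and $\varrho$. The scores, slacks, critical values and mutual conflicts of the true hypotheses are then constants.

For (i), take a true hypothesis with the smallest slack. It is rejected with probability at most $\alpha$. By Lemma \ref{lem}, every other true hypothesis has slack at least $C/2$, so it is rejected with probability at most $\exp(-C^2/8)$.

For (ii), let $\mathcal K$ be the nonrandom set of true hypotheses with $\Delta_l+t_l<x$. For distinct $k,l\in\mathcal K$, Lemma \ref{lem} gives $C_{kl}+t_k+t_l<2x$. Hence $N_l\ge|\mathcal K|$ for every $l\in\mathcal K$, whatever the treatment assignment and whatever the scores of the false hypotheses. Rejection of such an $l$ implies $D_l>t_l\{(\alpha-\beta)/|\mathcal K|\}$, so these hypotheses contribute at most $\alpha-\beta$ to the FWER. A true hypothesis outside $\mathcal K$ is rejected only if $D_l>t_l$, which has probability at most $\exp(-x^2/2)=\beta/L$. \qed

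\subsection{Proof of Corollary \ref{cor}}

Suppose two outcomes have opposite signs in $n\ge\delta I$ pairs. In each such pair take the smaller of the two ranks. At most $2j$ of these minima are $j$ or less, so the $k$th smallest is at least $k/2$ and their sum is at least $n^2/4$. The vector of ranks has Euclidean norm at most $I^{3/2}$. By \eqref{conflict}, the conflict is at least $\theta\delta^2I^{1/2}/2$. Part (i) follows from Theorem \ref{thm:main}. Under the condition in (ii), this lower bound is at least $2x$. \qed

\subsection{Proof of Theorem \ref{thm:dep}}

Let $\A_0\subseteq\A$ be the nonrandom set of score vectors of true hypotheses, which we may assume nonempty. Let $w_0\le w$ be defined as $w$ is, with $\A_0$ in place of $\A$ and the same $x$. Put $\xi=\varepsilon-m$ and $\Delta(a)=\theta\|a\|_1-\langle a,m\rangle$, so that $D(a)=\langle a,\xi\rangle-\Delta(a)$. The functions $D$, $\Delta$, $C$ and $t_a$ are continuous in the scores, so we may take $\A_0$ closed. Let $a^*$ minimize $\Delta$ over $\A_0$, and write $\Delta^*=\Delta(a^*)$ and $v=\log(2/\beta)$. We construct a variable $U$ with the bounding distribution for $a^*$ such that
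\begin{equation}\label{couple}
\pr\Big\{\sup_{a\in\A_0}D(a)>U+w_0\Big\}\le\beta .
\end{equation}
Since $\pr\{U>t_{a^*}(\alpha-\beta)\}\le\alpha-\beta$, the theorem follows.

Let $s_i$ be the sign of $a_i^*$, with $s_i=1$ if $a_i^*=0$, and let $V_i$ be independent uniform variables on $[0,1]$. Realize the signs $\varepsilon_i$ and $\eta_i$ by setting $s_i\varepsilon_i=1$ exactly when $V_i\le(1+s_im_i)/2$, and $\eta_i=1$ exactly when $V_i\le\kappa$. Put $U=\sum_i|a_i^*|(\eta_i-\theta)$. Then
\[
X=U-D(a^*)=\sum_iX_i,\qquad X_i=|a^*_i|(\eta_i-s_i\varepsilon_i),
\]
where the $X_i$ are independent, lie in $[0,2\|a^*\|_\infty]$, and have $\E X=\Delta^*$. Take $u=1/(2\|a^*\|_\infty)$. Because $e^{-y}\le1-y+y^2/2$ for $y\ge0$,
\[
\E\exp\{u(\Delta^*-X)\}\le\exp\Big(\frac{u^2}{2}\sum_i\E X_i^2\Big)\le\exp(u\Delta^*/2).
\]
By Markov's inequality, with probability at least $1-\beta/2$,
\begin{equation}\label{ev1}
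\Delta^*-X\le\Delta^*/2+2v\|a^*\|_\infty .
\end{equation}

Next, Hoeffding's lemma gives $\E\exp\langle b,\xi\rangle\le\exp(\|b\|_2^2/2)$ for all $b$. We claim that, with probability at least $1-\beta/2$,
\begin{equation}\label{ev2}
\langle a-a^*,\xi\rangle\le x\|a-a^*\|_2\quad\text{for all }a\in\A_0 .
\end{equation}
In case (a) this is a union bound. In case (b), let $P$ be the projection onto the span of $\A_0$, which is fixed and has rank at most $K$. For a vector $\xi$ with the above moment bound, Hsu et al.\ (2012) show that $\|P\xi\|_2^2>K+2(Kv)^{1/2}+2v$ with probability at most $e^{-v}$. This threshold is at most $x^2$, which proves the claim.

For $a\in\A_0$, the minimality of $\Delta^*$ and Lemma \ref{lem} give
\[
\Delta(a)-\Delta^*/2\ge\{\Delta(a)+\Delta^*\}/4\ge C(a,a^*)/4 .
\]
Hence, when \eqref{ev1} and \eqref{ev2} hold,
\begin{align*}
D(a)-U&=\langle a-a^*,\xi\rangle-\Delta(a)+(\Delta^*-X)\\
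&\le x\|a-a^*\|_2-C(a,a^*)/4+2v\|a^*\|_\infty\le w_0 .
\end{align*}
This proves \eqref{couple}. \qed

\subsection{Proof of Theorem \ref{thm:sign}}

Given $\F$, the data are a function of $\varepsilon$. A false rejection is therefore an event $\{\varepsilon\in A\}$ for a fixed set $A\subseteq\{-1,1\}^I$. The validity of the adjusted $p$-values under randomization gives $2^{-I}|A|\le f^{-1}(\alpha)$. Let $s_i$ be independent signs with means $m_i/\theta$, and define the randomized test
\[
\phi(y)=\pr\{(s_1y_1,\ldots,s_Iy_I)\in A\},\qquad y\in\{-1,1\}^I .
\]
If $y$ is uniform, then $\E\phi(y)=2^{-I}|A|$. If the $y_i$ are independent with mean $\theta$, then $(s_iy_i)$ has the law of $\varepsilon$, so $\E\phi(y)=\pr(\varepsilon\in A)$. The Neyman--Pearson lemma gives $\pr(\varepsilon\in A)\le f(2^{-I}|A|)\le\alpha$.

For the sign version, concavity gives $f(\tilde p_l)\le Lf\{B_{1/2}(S_l)\}=LB_\kappa(S_l)$, which is the comparison with Bonferroni correction. A binomial median is at least the integer part of the mean, so $\alpha<1/2$ implies $t_0>\kappa I$. For $j\ge\kappa I$,
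\[
\binom{I}{j+1}\Big/\binom{I}{j}=\frac{I-j}{j+1}\le\frac1\Gamma .
\]
Summing over $j$ yields $B_{1/2}(t_0+n)\le\Gamma^{-n}B_{1/2}(t_0)$ for every integer $n\ge0$. If $S_l\ge t_0+\lceil\log L/\log\Gamma\rceil$, it follows that $\tilde p_l\le B_{1/2}(t_0)$, and so $f(\tilde p_l)\le B_\kappa(t_0)\le\alpha$. \qed

\subsection{Proof of Proposition \ref{prop:w}}

Constants $c$ and $\gamma$ depend only on $M$ and $\Gamma$. In case (b), let $W_i\in\mathbb{R}^d$, $d=K$, be the vectors given by regularity, and set $L=1$ in what follows. In case (a), apply the argument with $d=2$ to each pair of outcomes. Put $v=d+2\log L+\log I$, so that $v=O(\nu+\log I)=o(I^{1/2})$ and $x^2=O(v)$. For large $I$, each of the following fails with probability at most $L^{-2}I^{-1}$:
\begin{enumerate}
\item[(E1)] $I/2\le\sum_i(u^TW_i)^2\le2I$ for all unit vectors $u$;
\item[(E2)] $\max_i\|W_i\|_2\le cv^{1/2}$;
\item[(E3)] every intersection of two half-spaces that has probability $p\ge cv\log I/I$ contains at least $pI/2$ of the $W_i$.
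\end{enumerate}
Indeed, a matrix with $n$ independent sub-Gaussian rows in $\mathbb{R}^d$, each with identity second moment, has all singular values within $cd^{1/2}+t$ of $n^{1/2}$ except with probability $2\exp(-t^2/c)$ (Vershynin, 2012, Theorem 5.39). Taking $n=I$ gives (E1), and the upper bound with $n=1$ gives (E2). For (E3), a class of sets with shatter function $\mathcal N$ satisfies
\[
\pr\Big[\sup_A\frac{P(A)-P_I(A)}{P(A)^{1/2}}>t\Big]\le4\mathcal N(2I)\exp(-It^2/4),
\]
where $P_I$ is the empirical measure (Anthony and Shawe-Taylor, 1993), and here $\mathcal N(2I)\le(2I+1)^{2d+2}$. By a union bound, we may assume (E1)--(E3) for all pairs of outcomes at once.

Any two score vectors $a,b$ are normalizations of $(\varepsilon_iu^TW_i)_i$ and $(\varepsilon_iu'^TW_i)_i$ for unit vectors $u,u'$ at some angle $\varphi\in[0,\pi]$. By (E1), $\|a-b\|_2\le4\varphi$. In a plane containing $u$ and $u'$, the set $\{y:u^Ty>0>u'^Ty\}$ is a wedge of angle $\varphi$. Consider its middle half in angle, at radii between $1/2$ and $1$. This region has area $3\varphi/16$, and on it both $u^Ty$ and $-u'^Ty$ are at least $\sin(\varphi/4)/2\ge\varphi/(4\pi)$. Therefore
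\[
\pr\{u^TW_i\ge\varphi/(4\pi),\ u'^TW_i\le-\varphi/(4\pi)\}\ge3\varphi/(16M).
\]
If $\varphi\ge\varphi_0=cv\log I/I$, with $c$ large enough, then (E3), (E1) and \eqref{conflict} give $C(a,b)\ge\gamma I^{1/2}\varphi^2$. In that case
\[
x\|a-b\|_2-C(a,b)/4\le4x\varphi-\gamma I^{1/2}\varphi^2/4\le16x^2/(\gamma I^{1/2}).
\]
If $\varphi<\varphi_0$, the left side is at most $4x\varphi_0=O(v/I^{1/2})$. By (E1) and (E2), $\sup_a\|a\|_\infty\le c(v/I)^{1/2}$, so the second term of $w$ is $O\{(v+\log^2I)/I^{1/2}\}$. This proves the bound on $w$.

By the Berry--Esseen theorem, the distribution function of the bounding variable for $a$ is within $c\|a\|_\infty$ of that of $N(0,1-\theta^2)$. This gives the limit of the critical values. Together with \eqref{couple}, it also bounds the error probability of the uncorrected rule, given $\F$, by
\[
1-\Phi\{z_\alpha-w_0(1-\theta^2)^{-1/2}\}+c\|a^*\|_\infty+\beta .
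\]
Since $\|a^*\|_\infty\le w_0\le w=o_p(1)$, bounded convergence completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:opt}}

\textit{Attainment.} In every study in $\mathcal S_l(\kappa')$, $S_l$ is $\mathrm{Binomial}(I,\kappa')$, and $t_0=\kappa I+z_\alpha\sigma I^{1/2}+o(I^{1/2})$. In (i), Theorem \ref{thm:sign} and the central limit theorem show that the limiting power is at least the stated value. In (ii), suppose $c<\Ent(\kappa)-\Ent(\kappa')$. Since $S_l/I\to\kappa'$ in probability and $t_0/I\to\kappa$, Stirling's formula gives
\[
I^{-1}\log\{LB_{1/2}(S_l)/B_{1/2}(t_0)\}\to c+\Ent(\kappa')-\Ent(\kappa)<0
\]
in probability. Hence $H_l$ is rejected with probability tending to one.

\textit{A family of studies.} For the lower bounds we use data of the following form. The signs $\varepsilon_i$ are uniform and independent of $Y$, and each $Y_i^k$ is $\pm1$. The treated subject in pair $i$ has response $Y_i^k/2$ on outcome $k$, and the control has response $-Y_i^k/2$. Any law of $Y$ with independent and identically distributed rows arises in this way without hidden bias, by giving both subjects the potential outcomes $r^k_T=Y_i^k/2$ and $r^k_C=-Y_i^k/2$.

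Fix $\rho\in[0,1]$. Under the law $Q(\vartheta)$, let $Y_i^k=\eta_i\zeta_i^k$, where all the $\eta_i$ and $\zeta_i^k$ are independent signs, with $\E\eta_i=\vartheta$ and $\E\zeta_i^k=\rho$. The data under $Q(\theta)$ have a second explanation. Draw independent uniform signs $s_i$, give the two subjects of pair $i$ the responses $s_i\zeta_i^k/2$ and $-s_i\zeta_i^k/2$ regardless of treatment, and set $\varepsilon_i=s_i\eta_i$. Given $(s,\zeta)$, every hypothesis is true and \eqref{model} holds. So a procedure that controls the FWER makes any rejection with probability at most $\alpha$ under $Q(\theta)$.

Now put $\theta'=2\kappa'-1$ and $\vartheta=\theta'\rho$. Let $Q_l$ be the law of $(\eta,\zeta)$ whose density with respect to $Q(\vartheta)$ is
\[
\Lambda_l=\prod_{i=1}^I\frac{1+\theta'\eta_i\zeta_i^l}{1+\vartheta\eta_i}.
\]
Under $Q_l$, the sign $Y_i^l=\eta_i\zeta_i^l$ has mean $\theta'$ and is independent of $\zeta_i^l$, which still has mean $\rho$. Thus $Q_l$ gives a study in $\mathcal S_l(\kappa')$. Under $Q_l$, $\log\Lambda_l$ is a sum of $I$ independent and identically distributed terms with mean
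\begin{equation}\label{info}
\Ent\{(1+\vartheta)/2\}-\Ent(\kappa').
\end{equation}

Under $Q(\vartheta)$ and given $\eta$, the $\Lambda_l$ are independent and identically distributed with mean one. Split each as $\Lambda_l1(\Lambda_l\le y)+\Lambda_l1(\Lambda_l>y)$. The first part has second moment at most $y$, and the second has expectation $Q_1(\Lambda_1>y)$. Hence
\begin{equation}\label{cover}
\E_{Q(\vartheta)}\Big|\frac1L\sum_l\Lambda_l-1\Big|\le(y/L)^{1/2}+2Q_1(\Lambda_1>y).
\end{equation}
The worst-case power of a procedure is at most its probability of making any rejection under the mixture $L^{-1}\sum_lQ_l$. If the left side of \eqref{cover} tends to zero, we conclude that
\begin{equation}\label{reduce}
\text{worst-case power}\le Q(\vartheta)(\text{any rejection})+o(1),
\end{equation}
uniformly over procedures.

\textit{Lower bound in (i).} Suppose $\omega>0$. Fix $\omega'\in(0,\omega)$, and take $\rho=1-2uI^{-1/2}$ with $u=\omega'/(\theta\log\Gamma)$. Then $(1+\vartheta)/2=\kappa'-\theta'uI^{-1/2}$. Since $\Ent'(\kappa)=-\log\Gamma$, the mean \eqref{info} is $\{\omega'+o(1)\}I^{-1/2}$. A term of $\log\Lambda_l$ is $O(I^{-1/2})$ when $\zeta_i^l=1$. It is bounded when $\zeta_i^l=-1$, which has probability $uI^{-1/2}$. The variance of $\log\Lambda_l$ is therefore $O(I^{1/2})$, and $I^{-1/2}\log\Lambda_l\to\omega'$ in $Q_l$-probability. With $y=\exp\{(\omega+\omega')I^{1/2}/2\}$, the right side of \eqref{cover} tends to zero.

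The laws $Q(\theta)$ and $Q(\vartheta)$ differ only in the success probability of the $\eta_i$. This is $\kappa$ under the first and $\kappa+\{h'+o(1)\}\sigma I^{-1/2}$ under the second, where $h'=h-\omega'/(\sigma\log\Gamma)>0$. By the Neyman--Pearson lemma, an event with probability at most $\alpha$ under $Q(\theta)$ has probability at most $\Phi(h'-z_\alpha)+o(1)$ under $Q(\vartheta)$. Apply \eqref{reduce} and let $\omega'\uparrow\omega$. If $\omega=0$, take $\rho=1$. Then $\Lambda_l=1$, and the same argument applies with $h'=h$.

\textit{Lower bound in (ii).} Take $\rho=\theta/\theta'$, so that $\vartheta=\theta$. By \eqref{info} and the law of large numbers, $I^{-1}\log\Lambda_l\to\Ent(\kappa)-\Ent(\kappa')<c$ in $Q_l$-probability. Choose $y=e^{c'I}$ with $c'$ strictly between these two numbers. Then \eqref{cover} tends to zero, and \eqref{reduce} gives $\Pi\le\alpha+o(1)$.

\textit{Part (iii).} Let all the $Y_i^k$ be independent signs with mean $\theta'$. This study belongs to every $\mathcal S_l(\kappa')$. Given the planning sample, the remaining pairs are still independent with this law. Changing the mean of $Y_i^l$ alone to $\theta$ in those pairs gives data that can be explained with $H_l$ true under \eqref{model}: use the construction above for outcome $l$, with $\rho=1$, and the treatment effects above for the other outcomes. The conditional probability of rejecting $H_l$ is therefore at most $g(\alpha_l)$, where $g$ is the Neyman--Pearson power function for $\kappa$ against $\kappa'$ in $I$ trials. As $g$ is concave and increasing, the power averaged over $l$ is at most $g(\alpha/L)$. This tends to zero, because $\alpha/L\to0$ and the two binomial laws are contiguous. \qed

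\section{Average Treatment Effects}\label{app:ate}

The phenomenon does not depend on sharp hypotheses. Consider matched pairs with arbitrary effects, and let $\bar\tau^l$ be the average effect on outcome $l$ over the $2I$ subjects. Put
\[
\tilde Y_i^l=Y_i^l-\bar\tau^l,\qquad G_l=\sum_i(\tilde Y_i^l-\theta|\tilde Y_i^l|).
\]
The studentized sensitivity analysis of Fogarty (2020), with a Normal critical value, rejects the true value $\bar\tau^l$ only if $G_l>0$.

\begin{proposition}\label{prop:ate}
Assume \eqref{model}. Suppose that $|\tilde Y_i^l|\le1$ under every assignment and that, for all $k\ne l$,
\[
\sum_i\E\big(|\tilde Y_i^k|+|\tilde Y_i^l|-|\tilde Y_i^k+\tilde Y_i^l|\big)\ge\gamma I,
\]
where $\gamma>0$. Then any events $A_l\subseteq\{G_l>0\}$ satisfy
\[
\pr\Big(\bigcup_lA_l\Big)\le\max_l\pr(A_l)+(L-1)\exp(-\theta^2\gamma^2I/8).
\]
\end{proposition}

\begin{proof}
Let $\psi(y)=y-\theta|y|$. Then $\psi(y)\le cy$ for every $c\in[1-\theta,1+\theta]$, and this interval contains $(1-\theta^2)/(1+m_i\varepsilon_i)$. For any function $y_i$ of $\varepsilon_i$, it follows that
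\[
\E\psi\{y_i(\varepsilon_i)\}\le(1-\theta^2)\{y_i(1)+y_i(-1)\}/2 .
\]
Apply this to $\tilde Y_i^k+\tilde Y_i^l$. The right sides sum to zero over $i$, by the definition of the average effects. Therefore
\[
\E G_k+\E G_l\le\sum_i\E\psi(\tilde Y_i^k+\tilde Y_i^l)-\theta\gamma I\le-\theta\gamma I .
\]
So all outcomes but at most one have $\E G_l\le-\theta\gamma I/2$. Each term of $G_l$ lies in an interval of length two, and Hoeffding's inequality gives $\pr(G_l>0)\le\exp(-\theta^2\gamma^2I/8)$ for those outcomes.
\end{proof}

Take $A_l$ to be the event that the one-sided confidence set for $\bar\tau^l$ fails to cover. Then the uncorrected sets cover all $L$ average effects simultaneously with probability at least that of the least reliable single set, less an exponentially small term.

\end{document}
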